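\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The critical time of Feynman path integrals\\ on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Feynman map on a compact Lie group with a bi-invariant metric, for a potential and an initial datum of finite energy. We prove that the full, non-perturbative path integral exists and solves the Schr\"odinger equation up to an explicit time, which depends on the degree $N$ of the potential but not on its size. For large times the formula fails: on every simple group and for every non-constant potential, the approximations are unbounded for almost every large time, coupling constant and point. On $SU(2)$, realized as the unit sphere, the transition occurs exactly at $t=4\pi/(\hbar N)$.
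\end{abstract}
\tableofcontents

\section{Introduction}

Feynman's formula expresses the solution of the Schr\"odinger equation
\begin{equation}\label{schr}
i\hbar\,\partial_t\psi=-\tfrac{\hbar^2}{2}\Delta\psi+\kappa V\psi,\qquad \psi(0)=\psi_0,
\end{equation}
as a sum over paths. Here $\kappa$ is a coupling constant. The \emph{Feynman map} gives this sum a meaning as a limit of oscillatory integrals over piecewise linear paths. On $\R^d$ the limit exists for all times if $V$ and $\psi_0$ are Fourier transforms of bounded measures \cite{ET84}. Elworthy and Truman \cite{ET81} carried the definition over to Riemannian manifolds by the Cartan development, and conjectured that it still solves \eqref{schr} for suitable data. We follow the formulation of their conjecture in \cite[\S3.2]{DMM}.

Let $G$ be a compact connected Lie group of dimension $d$ with a bi-invariant metric and Lie algebra $\fg$. The conjecture then says that $\psi(t,x)$ is the limit of
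\begin{equation}\label{In}
I_n(t,\kappa,x)=\Big(\frac{n}{2\pi i\hbar t}\Big)^{nd/2}\int^o_{\fg^n}
e^{\frac{in}{2\hbar t}\sum_j|v_j|^2}\,e^{-\frac{i\kappa}{\hbar}\int_0^tV(\gamma(s))ds}\,\psi_0(\gamma(t))\,dv_1\cdots dv_n ,
\end{equation}
where $\int^o$ is an oscillatory integral and $\gamma((j-1+u)t/n)=xe^{v_1}\cdots e^{v_{j-1}}e^{uv_j}$ for $0\le u\le1$.

For the heat equation the analogous statement holds on every compact manifold \cite{AD}. For \eqref{schr}, the closest result is due to Drago, Mazzucchi and Moretti \cite{DMM}. They take $V$ and $\psi_0$ of \emph{finite energy}, that is, finite sums of eigenfunctions of $\Delta$. They prove the conjecture for $V=0$, and show that each Taylor coefficient of $I_n$ in $\kappa$ tends to the corresponding term of the Dyson series. The convergence of $I_n$ itself is left open there. Thaler \cite{Tha} had obtained a related representation by probabilistic methods, and the Heisenberg group is treated in \cite{DMP}. A different approximation is known to converge for all times, with a scalar curvature correction: see Miyanishi \cite{Miy} for the two-sphere, with a spectral projector, and Fukushima \cite{Fuk} for compact manifolds. That approximation contains the Van Vleck determinant and a cut-off which discards long paths. Neither is present in \eqref{In}.

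We show that the convergence of \eqref{In} depends on the time. Let $r_G$ be the conjugate radius of $G$, which is infinite for a torus. Let $N$, the \emph{degree} of $V$, be the largest norm of a highest weight $\lambda$ in the Peter--Weyl expansion of $V$. If $\fg$ is simple with highest root $\theta$, let $N_*$ be the largest value of $\ip{\lambda}{\theta}/|\theta|$ over the same weights. Then $c_GN\le N_*\le N$ with $c_G>0$, and $N_*=N$ in rank one. Our results are the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $V$ and $\psi_0$ have finite energy, with $V$ non-constant and $\psi_0\ne0$.
\begin{itemize}
\item[(a)] If $\hbar tN<2r_G/d$, then $I_n(t,\kappa,\cdot)\to\psi(t)$ in $C^\infty(G)$ for every $\kappa\in\C$.
\item[(b)] Let $\fg$ be simple and put $t_*=4r_G/(\hbar N_*)$. For almost every $(t,\kappa,x)\in(t_*,\infty)\times\R\times G$ the Feynman map does not exist, and in fact
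\begin{equation}\label{rate}
\limsup_{n\to\infty}\frac{\log|I_n(t,\kappa,x)|}{n\log n}\ \ge\ \frac12\Big(1-\frac{t_*}{t}\Big).
\end{equation}
\item[(c)] If $\fg=\mathfrak{su}(2)$, then the convergence in (a) holds for all $t<t_*$, and \eqref{rate} is an equality almost everywhere.
\end{itemize}}

These are Theorems \ref{short}, \ref{div} and \ref{sharp} below. They imply that the conjecture holds for all finite energy data and all times if and only if $G$ is a torus (Corollary \ref{torus}). For example, on $SU(2)=S^3$ with $V(x)=\operatorname{tr}x$ and $\psi_0=1$, the critical time is $4\pi/\hbar$. There is no conflict with \cite{DMM}: after $t_*$, the limit in $n$ cannot be exchanged with the sum of the Dyson series.

The value of $t_*$ has a heuristic explanation. Take $\hbar=1$ and $G=S^3$. A wave of frequency $\pi n/t$ reaches a conjugate point within one time step, and each step then amplifies it by about $n^{1/2}$. To create such a wave the potential must act $m=\pi n/(Nt)$ times, which costs about $n^{-2m}$. The gain $n^{n/2}$ exceeds this cost exactly when $t>4\pi/N$.

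Section \ref{prel} collects notation and basic estimates. Sections \ref{secshort}, \ref{secdiv} and \ref{secsharp} prove (a), (b) and (c) respectively. The proofs of the technical statements are in Appendix \ref{app}.

\section{Some notions and results on Lie groups and Fresnel integrals}\label{prel}

Replacing $(t,V)$ by $(\hbar t,V/\hbar^2)$, we assume $\hbar=1$. The time step is $\tau=t/n$, and estimates are meant for large $n$, that is, for small $\tau$. Constants $C,c>0$ may depend on $G$, $V$, $\psi_0$, $t$, on a bound for $|\kappa|$ and on parameters fixed earlier. Unlabelled norms refer to $L^2(G)$.

\subsection{Finite energy functions}

Fix a maximal torus with Lie algebra $\ft$. Weights are vectors of $\ft$, so that $e^H$ acts by $e^{i\ip\lambda H}$, and the inner product is extended complex bilinearly. Let $\rho$ be half the sum of the positive roots. We have $r_G=2\pi/\max_\alpha|\alpha|$, where $\alpha$ runs over the roots.

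Let $E_\lambda$ be the space of matrix coefficients of the irreducible representation $\pi_\lambda$ with highest weight $\lambda$. Put $F_k=\bigoplus_{|\lambda|\le k}E_\lambda$, with orthogonal projector $P_k$. Then $F_kF_l\subset F_{k+l}$, $V\in F_N$, and $\psi_0\in F_{k_0}$ for some $k_0$. Write $R(g)f(x)=f(xg)$. For $f\in F_k$, a unit vector $\omega\in\fg$ and $r\in\C$ we have
\begin{equation}\label{type}
\|R(e^{r\omega})f\|\le e^{k|\im r|}\|f\| .
\end{equation}
By the Phragm\'en--Lindel\"of principle, this also holds in the supremum norm.

\subsection{Fresnel integrals}

Let $C_b^\infty$ denote the smooth functions which are bounded together with all their derivatives. For $a\in C_b^\infty(\fg)$ put
\[
\E_\tau a=(2\pi i\tau)^{-d/2}\int^o_\fg e^{i|v|^2/2\tau}a(v)\,dv .
\]
Here $\int^o$ means that we insert $\varphi(\epsilon v)$, with $\varphi$ a Schwartz function and $\varphi(0)=1$, and let $\epsilon\to0$. By the usual integration by parts, such integrals exist, are continuous in $a\in C_b^\infty$ and can be iterated. One may also use any family of Schwartz cut-offs which is bounded in $C_b^\infty$ and tends to $1$ locally uniformly. A function is \emph{Gevrey} of order $s>1$ if its derivatives of order $q$ are bounded by $C^{q+1}q!^s$.

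\begin{lemma}\label{fres}
Let $a\in C_b^\infty(\fg)$ take values in a finite-dimensional normed space. Assume that $a$ is entire of exponential type and that $\|a(r\omega)\|\le e^{R|\im r|}$ for unit vectors $\omega$ and $r\in\C$.
\begin{itemize}
\item[(i)] We have $\E_\tau a=(2\pi)^{-d/2}\int_\fg e^{-|u|^2/2}a(\sqrt{i\tau}\,u)\,du$. This function is entire in $\tau$, and
\[
\|\E_\tau a\|\le C(1+|\tau|R^2)^{d/2}e^{R^2\im\tau/2}\qquad(\im\tau\ge0).
\]
\item[(ii)] Let $\tau>0$ and $\tau R\le1/\delta$. Let $b$ be Gevrey of order $s$, constant near infinity and zero on $[0,\tau R+\delta]$. Then $\|\E_\tau[b(|v|)a]\|\le C\exp(-c\tau^{-1/s})$, where $C,c$ depend only on $d,s,\delta$ and the Gevrey bounds of $b$.
\end{itemize}
\end{lemma}
\begin{proof}See Appendix \ref{app}. The passage to a Gaussian integral in (i) is the one used in \cite{DMM}.\end{proof}

We also use H\"ormander's theorem \cite{Hor}, as is done in \cite{Miy}. It states that a kernel $\tau^{-d/2}e^{i\phi(x,y)/\tau}c(x,y)$ defines an operator of norm at most $C\|c\|_{C^M}$, with $M=M(d)$, if $\phi$ is real and smooth and $\det\partial_x\partial_y\phi\neq0$ on a fixed compact set containing the support of $c$. For $|v|<r_G$ the map $v\mapsto y=xe^v$ is a local diffeomorphism, and $\phi=|v|^2/2$ has $\nabla_x\phi=-v$ and $\nabla_y\phi=v$ in left-invariant frames. A partition of unity therefore gives
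\begin{equation}\label{horm}
\big\|\E_\tau[c(\cdot,v)R(e^v)\psi]\big\|\le C_r\|c\|_{C^M}\|\psi\|\quad\text{if $c$ is supported in $|v|\le r<r_G$.}
\end{equation}

\subsection{The one-step operator}

By Duhamel's formula, $v\mapsto\pi_\lambda(e^v)$ belongs to $C_b^\infty$. Hence so does the amplitude in \eqref{In}, and $I_n$ exists and is entire in $\kappa$. As shown in \cite[\S4.1]{DMM}, the Cartan development leads to \eqref{In} through a substitution which preserves norms and Lebesgue measure, namely $\hat v_j=\operatorname{Ad}(e^{v_1/2}\cdots e^{v_{j-1}/2})v_j$. The cut-offs $\varphi(\epsilon\hat v)$ are bounded in $C_b^\infty$ as functions of $v$, so the substitution does not affect the oscillatory integral.

Put $Z(x,v)=\int_0^1V(xe^{uv})du$. Iterated integration gives $I_n=S^n\psi_0$, where
\[
S=\sum_{j\ge0}\frac{(-i\tau\kappa)^j}{j!}B_j,\qquad B_j\psi=\E_\tau\big[Z(\cdot,v)^jR(e^v)\psi\big].
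\]
Thus $I_n=\sum_m\kappa^mu_{n,m}$ with $u_{n,m}\in F_{k_0+mN}$. By \eqref{type} and Lemma \ref{fres},
\begin{equation}\label{crude}
\|B_jP_k\|\le C\|V\|_\infty^j\big(1+\tau(k+jN)^2\big)^{d/2}\qquad(\tau>0).
\end{equation}

By Schur's lemma, $B_0$ acts on $E_\lambda$ as a scalar. We write it as $e^{-i\tau|\Lambda|^2/2}g_\lambda(\tau)$, where $\Lambda=\lambda+\rho$. Set
\[
\varpi(H)=\prod_{\alpha>0}\ip\alpha H,\qquad A(H)=\prod_{\alpha>0}\frac{\ip\alpha H/2}{\sin(\ip\alpha H/2)},\qquad p(y)=\frac{\pi}{2\cosh^2\pi y}.
\]

\begin{proposition}\label{mult}
Let $\im\tau>0$, $\xi=\tau\Lambda$ and $Y=\sum_{\alpha>0}y_\alpha\alpha$. Then
\begin{align}
g_\lambda(\tau)&=\frac{(2\pi i\tau)^{-\dim\ft/2}}{\varpi(\xi)}\int_{i\ft}e^{i(H-\xi)^2/2\tau}\,\varpi(H)A(H)\,dH\label{gH}\\
&=\int\frac{\varpi(\Lambda+iY)}{\varpi(\Lambda)}\,e^{\ip\xi Y+i\tau|Y|^2/2}\prod_{\alpha>0}p(y_\alpha)\,dy_\alpha .\label{gY}
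\end{align}
The functions $g_\lambda$ are bounded, uniformly in $\lambda$, in each sector $\delta\le\arg\tau\le\pi-\delta$. If $\tau>0$ and $\tau|\Lambda|\le r<r_G$, then $|g_\lambda(\tau)-1|\le C_r\tau(1+|\lambda|)$.
\end{proposition}
\begin{proof}See Appendix \ref{app}. Formula \eqref{gH} is a standard computation, \emph{cf.} \cite{DW}.\end{proof}

\section{The Feynman map for short times}\label{secshort}

For $r>0$ put $S_{[r]}=SP_{r/\tau}$. With this spectral cut-off below the conjugate radius, the approximations converge for all times.

\begin{proposition}\label{cut}
If $r<r_G$, then $\|S_{[r]}\|\le C$ and $S_{[r]}^n\psi_0\to\psi(t)$ in $L^2(G)$ for every $t>0$, locally uniformly in $\kappa\in\C$.
\end{proposition}
\begin{proof}
We first show that $\|B_jP_{r/\tau}\|\le C^j$ for $j\ge1$. Choose $\delta>0$ with $r+3\delta<r_G$. If $\tau jN\ge\delta$, then $1+\tau(r/\tau+jN)^2\le Cj^2$ and \eqref{crude} suffices. Otherwise, split the integral with a Gevrey cut-off equal to $1$ for $|v|\le r+2\delta$ and to $0$ for $|v|\ge r+3\delta$. Apply \eqref{horm} to the inner part and Lemma \ref{fres}(ii) to the outer part.

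By Proposition \ref{mult}, $\|B_0P_k\|\le1+C\tau(1+k)$ for $\tau k\le r$. Hence $\|S_{[r]}\|\le C$, and the coefficient of $\kappa^m$ in $S^n_{[r]}\psi_0$ has norm at most $e^{Ct(1+k_0+mN)}(Ct)^m/m!$. By dominated convergence it remains to treat a fixed $m$.

Work modulo $\kappa^{m+1}$ in the finite-dimensional space $\bigoplus_{j\le m}\kappa^jF_{k_0+jN}$. There, for small $\tau$, Lemma \ref{fres}(i) gives $S_{[r]}=S=1-i\tau(-\frac12\Delta+\kappa V)+O(\tau^2)$. So $S_{[r]}^n\to\exp(-it(-\frac12\Delta+\kappa V))$ on that space.
\end{proof}

To remove the cut-off we use \eqref{crude} in each of the $n$ factors. For $m\ge cn$ this gives
\begin{equation}\label{tail}
\|u_{n,m}\|\le\frac{(Ct)^m}{m!}\Big(\frac{Cm^2}{n}\Big)^{nd/2}\le C^m\,n^{nd/2-m}.
\end{equation}
The same bound holds for the coefficients of $S^n_{[r]}\psi_0$, and these equal $u_{n,m}$ when $k_0+mN\le r/\tau$. Hence, for every $r>0$,
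\begin{equation}\label{remove}
\|I_n-S_{[r]}^n\psi_0\|\le C^n\,n^{(d/2-r/(Nt))n}.
\end{equation}
Since $u_{n,m}\in F_{k_0+mN}$, Cauchy's estimates in $\kappa$ turn locally uniform convergence in $L^2(G)$ into convergence in $C^\infty(G)$. They do the same for locally uniform bounds. Choosing $r$ close to $r_G$, we obtain our first result.

\begin{theorem}\label{short}
If $tN<2r_G/d$, then $I_n\to\psi(t)$ in $C^\infty(G)$, locally uniformly in $\kappa\in\C$.
\end{theorem}

\section{Divergence of the Feynman map for large times}\label{secdiv}

In this section $\fg$ is simple, $V$ is non-constant and $\psi_0\ne0$. We put $z_c=r_G/N_*$, so that $t_*=4z_c$. The difficulty is to rule out cancellations. We do this by continuing in $\tau$ to the positive imaginary axis, where all relevant terms are positive.

\subsection{Reduction to a triangular matrix}

Choose a generic strictly dominant vector $\zeta$ close to $\theta$. Let $\mu$ and $\nu$ be the highest weights occurring in $V$ and $\psi_0$, respectively, which maximize $\ip\zeta\cdot$. They are unique, and $\ip\mu\theta=N_*|\theta|$. Put $\lambda_k=\nu+k\mu$.

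Let $\ell_\lambda$ be the diagonal matrix coefficient of a unit highest weight vector of $\pi_\lambda$, so that $\ell_\lambda\ell_{\lambda'}=\ell_{\lambda+\lambda'}$. Define a lower triangular matrix $T(\tau)$, with indices starting at $0$, by
\begin{equation}\label{T}
T_{k+j,k}=\frac{(-i\tau)^j}{j!}\,\E_\tau\Big[\Big(\int_0^1\ell_\mu(e^{uv})du\Big)^j\ell_{\lambda_k}(e^v)\Big].
\end{equation}

\begin{lemma}\label{tri}
For all $n$ and $k$, $|(T(t/n)^n)_{k0}|\le C^{k+1}\|u_{n,k}\|$, with $C$ independent of $t$.
\end{lemma}
\begin{proof}
Regard $B_j\psi$ as a multilinear function of $j$ potentials and $\psi$. It commutes with two-sided translations, because $\E_\tau$ is $\operatorname{Ad}$-invariant. The $E_\lambda$ are inequivalent irreducible $G\times G$-modules with highest weight vectors $\ell_\lambda$. So for $V=\ell_\mu$ the function $B_j\ell_{\lambda_k}$ is a multiple of $\ell_{\lambda_{k+j}}$. Evaluation at the identity shows that the multiple is the integral in \eqref{T}.

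Expand functions in matrix coefficients of orthonormal weight bases. After a generic two-sided translation, the coefficient $a$ of $\ell_\mu$ in $V$ and the coefficient $b$ of $\ell_\nu$ in $\psi_0$ are both non-zero. By the choice of $\mu$ and $\nu$, no other terms contribute to the weight of $\ell_{\lambda_k}$ in $u_{n,k}$. Hence the coefficient of $\ell_{\lambda_k}$ in $u_{n,k}$ is $a^kb\,(T^n)_{k0}$. Finally, $\|\ell_{\lambda_k}\|^{-2}$ is proportional to $\dim\pi_{\lambda_k}$, which is polynomial in $k$.
\end{proof}

For a large integer $m$, write $\tau=z/m$ and let $\hat T(z)$ be the restriction of $e^{i\tau|\lambda_m+\rho|^2/2}T$ to the indices $0,\dots,m$. Denote its diagonal entries by $\sigma_k$, so that $\sigma_m=g_{\lambda_m}(z/m)$. For bounded $z$ with $\im z\ge0$, Lemma \ref{fres}(i) gives
\begin{equation}\label{That}
|\hat T_{k,k-j}|\le Cm^{d/2}\,\frac{|\tau|^j}{j!}\,e^{-c(m-k)\im z}.
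\end{equation}
In particular $2\|\hat T\|_{\ell^\infty\to\ell^\infty}\le m^{C_0}$, with $C_0$ depending only on $G$. On compact subsets of $\im z>0$, Proposition \ref{mult} gives the better diagonal bound
\begin{equation}\label{sig}
|\sigma_k|\le Ce^{-c(m-k)} .
\end{equation}

The amplification at conjugate points is described by the next result.

\begin{proposition}\label{caustic}
Let $\delta>0$ be small, $z_0=z_c+2\delta$ and $D=\{|z-z_0|<\delta,\ \im z>0\}$. On $\overline D\setminus\R$ we have, uniformly as $m\to\infty$,
\[
\sigma_m(z)=e^{im\phi(z)}b_m(z)+O(1),\qquad \phi(z)=N_*^2(z-z_c)^2/2z,
\]
where $b_m$ is holomorphic. For large $m$ and $\im z\ge1/m$ we have $|b_m|\le m^{C_1}$, with $C_1$ depending only on $G$. For some $\gamma\ge1/2$, the functions $m^{-\gamma}b_m$ converge locally uniformly on $D$ to a function which is not identically zero.
\end{proposition}
\begin{proof}See Appendix \ref{app}.\end{proof}

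Note that $\im\phi=\frac12N_*^2(1-z_c^2/|z|^2)\im z$. Thus $0<\im\phi\le C\delta\im z$ on $D$.

\subsection{A lower bound at complex times}

Fix a small $\epsilon>0$ and put
\[
L=\lfloor\epsilon m\rfloor,\qquad q(X)=\prod_{m-L<k<m}(X-\sigma_k),\qquad f_j(z)=\big(q(\hat T)\hat T^j\big)_{m0}.
\]
The Cayley--Hamilton theorem for the last $L\times L$ diagonal block gives
\begin{equation}\label{CH}
\big(q(\hat T)(\hat T-\sigma_m)\big)_{mk}=0\qquad(k>m-L).
\end{equation}

\begin{lemma}\label{lower}
For every closed disc $D'\subset\{\im z>0\}$ we have $\max_{D'}|f_L|\ge C^{-m}m^{-2m}$.
\end{lemma}
\begin{proof}
By the two-constants theorem \cite{Ran}, it suffices to show that $m^{2m}|f_L|$ is at most $C^m$ on compact subsets of $\im z>0$ and at least $C^{-m}$ at $z=i$. Write $f_L=\sum_kr_k(\hat T^L)_{k0}$, where $r_k=q(\hat T)_{mk}$.

\emph{Upper bound.} Let $k=m-l$. At most $l$ off-diagonal entries occur in each term of $r_k$, so $|r_k|\le C^mm^{C_0l}$. Expand $(\hat T^L)_{k0}$ over the successive jumps $j_1+\dots+j_L=k$. By \eqref{That} and \eqref{sig}, a term with $h$ non-zero jumps is at most
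\[
C^m\,m^{hd/2}\,e^{-cLl}\prod_{a=1}^L\frac{(|\tau|e^{-c(a-1)})^{j_a}}{j_a!}.
\]
Since $\sum_a(a-1)j_a\ge h(h-1)/2$, half of the exponential decay absorbs $m^{hd/2}$, up to a factor $e^{C\log^2m}$. Summing over the jumps gives $|(\hat T^L)_{k0}|\le C^me^{-cLl}|\tau|^k/k!$. As $1/k!\le e^mm^{-k}$, we get
\begin{equation}\label{term}
|r_k(\hat T^L)_{k0}|\le C^mm^{-2m}\big(m^{C_0+2}e^{-cL}\big)^l .
\end{equation}
Summation over $l$ proves the upper bound.

\emph{Lower bound.} At $z=i$ we have $-i\tau=1/m$, and $\E_\tau$ is a Gaussian average over $v\in i\fg$. For $u\in\fg$ the operator $d\pi_\lambda(iu)$ is Hermitian, so $\ell_\lambda(e^{iu})\ge e^{-\ip\lambda u}$ by Jensen's inequality. Thus all entries of $T$ are non-negative, and
\[
T_{m0}\ge m^{-m}/m!,\qquad T_{mm}\ge e^{|\lambda_m|^2/2m}.
\]
It follows that $\hat T_{m0}\ge C^{-m}m^{-2m}$ and $\sigma_m\ge c$. The sequence $T_{kk}=\E_\tau[(\ell_\mu^k\ell_\nu)(e^v)]$ is log-convex, and $T_{00}\to1$. Therefore $\sigma_k\le e^{-c(m-k)}\sigma_m$, and $r_m=q(\sigma_m)\ge C^{-m}$.

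By \eqref{CH}, $(\sigma_m-\sigma_k)r_k=\sum_{a>k}r_a\hat T_{ak}$ for $m-L<k<m$. So these $r_k$ are non-negative. The term $k=m$ of $f_L$ is at least $r_m\sigma_m^{L-1}\hat T_{m0}\ge C^{-m}m^{-2m}$. The terms $k\le m-L$ are negligible in comparison, by \eqref{term}.
\end{proof}

\subsection{Return to real times}

\begin{theorem}\label{div}
Inequality \eqref{rate} holds for almost every $(t,\kappa,x)\in(t_*,\infty)\times\R\times G$.
\end{theorem}
\begin{proof}
Suppose not. Then there are $\beta\ge0$ and a bounded set of triples $(t,\kappa,x)$ of positive measure on which $\beta<\frac12(1-t_*/t)$ and $|I_n|\le Cn^{\beta n}$ for all $n$.

\emph{Step 1: bounds on the Taylor coefficients.} If $f\in F_k$ and $\Omega\subset G$ has measure at least $c$, then $\|f\|_\infty\le C^k\sup_\Omega|f|$. To see this, take polar coordinates at a maximum point $x$ of $|f|$. Some geodesic $xe^{r\omega}$, $0\le r\le\operatorname{diam}G$, meets $\Omega$ for a set of $r$ of measure at least $c'$. Now apply \eqref{type} and the two-constants theorem in $r$.

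By \eqref{tail}, the terms of $I_n$ of degree greater than $dn$ in $\kappa$ are negligible. To the remaining polynomial we apply the last inequality in $x$, and then the Remez inequality in $\kappa$. We obtain a set $E$ of times, of positive measure, on which $\beta<\frac12(1-t_*/t)$ and
\begin{equation}\label{hyp}
\|u_{n,k}\|\le C^nn^{\beta n}\qquad\text{for all $n$ and all $k\le n$.}
\end{equation}

\emph{Step 2: choice of parameters.} Let $t_0\in E$ be a density point. Given $\epsilon$, we shall choose a large $K$ and then $\delta\le\epsilon/K$. Take $z_0$ and $D$ from Proposition \ref{caustic}, and put $m=\lfloor nz_0/t_0\rfloor\le n$. In the rest of the proof, $C$ and $c$ are independent of $\epsilon,K,\delta$, while the terms $O(n)$ may depend on them.

Let $X(z)=2+\max_k|(\hat T^n)_{k0}|$, and let $\omega(z)$ be the harmonic measure in $D$ of $\partial D\setminus\frac mnE$. The function $\log X$ is subharmonic and at most $Cm\log m$. By Lemma \ref{tri} and \eqref{hyp},
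\begin{equation}\label{X}
\log X\le\beta n\log n+C\omega\,m\log m+O(n)\quad\text{on }D.
\end{equation}

\emph{Step 3: the line $\im z=y_m:=K\log m/m$.} On this line, \eqref{That} shows that the block of $\hat T$ with indices at most $m-L$ has norm at most $m^{C_0-cK\epsilon}$. Choose $K$ so that this is at most $m^{-C_0n/L}$, which is possible because $n/L\le C/\epsilon$. By \eqref{CH},
\[
|f_{j+1}-\sigma_mf_j|\le m^{C_0L}\,m^{-C_0nj/L}.
\]
We also have $|f_n|\le m^{C_0L}(X-2)$ and $|\sigma_m|\le m^{C_0}$. If $|\sigma_m|\ge1$, summation from $j=L$ to $n-1$ gives $|f_L|\le m^{2C_0L}|\sigma_m|^{-n}X$. If $|\sigma_m|<1$, we use $|f_L|\le m^{2C_0L}$. In both cases
\[
\log|f_L|+n\log^+|\sigma_m|\le\log X+C\epsilon\,m\log m .
\]
Moreover $m\im\phi\le CK\delta\log m\le C\epsilon\log m$ on the line. Proposition \ref{caustic} and \eqref{X} now give
\begin{equation}\label{key}
\log|f_L|+n\log|b_m|\le\beta n\log n+C(\omega+\epsilon)\,m\log m+O(n)
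\end{equation}
on $D\cap\{\im z=y_m\}$. On the circular part of $\partial D$ above the line, \eqref{key} holds because $\omega=1$ there. By the maximum principle, it holds on $D\cap\{\im z>y_m\}$.

\emph{Step 4: conclusion.} Since $t_0$ is a density point, there is a small $\eta>0$ such that $\omega\le\epsilon$ on $\{|z-z_0-i\eta|<\eta/2\}$ for all large $n$. Inside this disc choose a closed disc $D'$ on which $\lim m^{-\gamma}b_m$ has no zeros. Evaluate \eqref{key} at the point of $D'$ given by Lemma \ref{lower}, divide by $n\log n$ and let $n\to\infty$. We get $\frac12-2z_0/t_0\le\beta+C\epsilon$. As $\epsilon\to0$ this becomes $\frac12(1-t_*/t_0)\le\beta$, a contradiction.
\end{proof}

\begin{corollary}\label{torus}
The Feynman map solves \eqref{schr} for all $t>0$ and all real finite energy data if and only if $G$ is a torus.
\end{corollary}
\begin{proof}
For a torus, apply Theorem \ref{short} with $r_G=\infty$, or \cite{ET84}. Otherwise $G$ maps onto the adjoint group $G_1$ of a simple ideal $\fg_1\subset\fg$. For data pulled back from $G_1$, the integrations over $\fg_1^\perp$ in \eqref{In} give $1$. So Theorem \ref{div} for $G_1$ provides counterexamples on $G$.
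\end{proof}

\section{The critical time on $SU(2)$}\label{secsharp}

By lifting and scaling, we may assume that $G=SU(2)$ is the unit sphere $S^3$. The highest weights are the integers $k\ge0$, and $r_G=\pi$, $t_*=4\pi/N$. On $E_k$ we have $-\Delta=k(k+2)$, and a unit vector of $\fg$ has the eigenvalues $i(k-2l)$, $0\le l\le k$. Let $\Pi_k$ be the projector onto $E_k$, and let $X_1,X_2,X_3$ be an orthonormal left-invariant frame.

Estimate \eqref{tail} assigns only the cost $n^{-m}$ to reaching the frequency $mN$. We improve this to almost $n^{-2m}$. The tools are a Birkhoff normal form, based on averaging over closed geodesics as in \cite{Wei}, and exponential weights in the manner of \cite{CT}.

\subsection{A normal form for the one-step operator}

Put $\bar S=S_{[\pi+2Nt]}$. By \eqref{remove}, $I_n-\bar S^n\psi_0\to0$. From now on we expand in $w=\tau^2\kappa$. For a series of operators $A=\sum w^jA_j$ write $\|A\|_\sigma=\sum\sigma^j\|A_j\|$. We call $A$ \emph{banded} if $\Pi_{k'}A_j\Pi_k=0$ whenever $|k-k'|>jN$. The series $\bar S$ is banded, and so are products of banded series.

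By Lemma \ref{fres}(i), the eigenvalue of $B_0$ on $E_k$ is
\[
\frac1{k+1}\sum_{l=0}^k\E_\tau\cos((k-2l)|v|)=\frac1{k+1}\sum_{l=0}^k\big(1-i\tau(k-2l)^2\big)e^{-i\tau(k-2l)^2/2}.
\]
Van der Corput's second derivative test bounds the partial sums of the exponentials by $C(1+\tau k)\tau^{-1/2}$. Summation by parts and \eqref{crude} then give
\begin{equation}\label{Sbar}
\|\bar S_0\|\le C\tau^{-1/2},\qquad\|\bar S_j\|\le\tau^{-3/2}\frac{(C/\tau)^j}{j!}\quad(j\ge1),\qquad\|\bar S\|_{|w|}\le C\tau^{-1/2}.
\end{equation}

Fix a small $\epsilon>0$ with $M\epsilon\le1/2$, where $M$ is as in \eqref{horm}. Gevrey functions now have order $s=1+\epsilon/2$. Put
\[
Q=\lceil1/\epsilon\rceil,\qquad\varrho=\tau^\epsilon,\qquad\sigma=\tau^{3\epsilon},\qquad J=\lfloor\tau^{2\epsilon-1}\rfloor .
\]
Note that $\sigma/\tau=o(J)$ and $\tau J=o(\varrho)$.

Call $r\in(0,\pi)$ \emph{non-resonant} if $lr\notin2\pi\mathbb Z$ for $1\le l\le QN$. This excludes finitely many points. Let $\Gamma$ be a finite union of closed intervals of non-resonant points, and let $\Gamma_\delta$ be its closed $\delta$-neighbourhood. Fix $\delta>0$ such that $\Gamma_{6\delta}$ is non-resonant. Choose a Gevrey function $\chi$ equal to $1$ on $\Gamma_{3\delta}$ and supported in $\Gamma_{4\delta}$. Define $S^\chi$ by inserting $\chi(|v|)$ in the integrals which define $S$.

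\begin{lemma}\label{local}
If $\tau k\in\Gamma_{2\delta}$, then $\sum_{j\le J}\sigma^j\|(\bar S_j-S^\chi_j)\Pi_k\|\le e^{-cJ}$.
\end{lemma}
\begin{proof}See Appendix \ref{app}.\end{proof}

A \emph{symbol of order $j\ge1$} is a compactly supported Gevrey function $\fg\ni\xi\mapsto f(\cdot,\xi)\in F_{jN}$, independent of $\tau$. Writing $f(x,\xi)=\int\hat f(x,\eta)e^{i\ip\eta\xi}d\eta$, we put
\[
\Op(f)=\int_{|\eta|\le\tau^{-\epsilon}}\hat f(\cdot,\eta)R(e^{\tau\eta})\,d\eta,\qquad U_f=\exp\big(iw^j\Op(f)/\tau\big).
\]
Then $\|\Op(f)\|\le C$, the series $U_f$ is banded, $U_f^{-1}=U_{-f}$ and $\|U_f\|_{2\sigma}\le e^{C\sigma/\tau}$.

We describe integral kernels on $G\times G$ as follows. Fix a real Gevrey function $\phi_0$ of $x^{-1}y$ such that $\phi_0(x,xe^v)=|v|^2/2$ for $|v|\le\max\Gamma_{6\delta}$. A \emph{phase} is a polynomial $\phi=\phi_0+\sum_{l=1}^Qw^l\phi_l$ with Gevrey coefficients independent of $\tau$, such that $x\mapsto\phi_l(x,xg)$ belongs to $F_{lN}$ for every $g$. For a formal series $c=\sum w^jc_j(x,y)$ we use a truncated formal norm, \emph{cf.} \cite{BK}:
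\[
|c|_r=\sum_{j+q\le2J}\sigma^j\,\frac{r^q}{q!}\sum_{|I|=q}\|\partial^Ic_j\|_\infty .
\]
Here $\partial^I$ runs over the words of length $q$ in a basis of right-invariant vector fields on $G\times G$.

\begin{lemma}\label{wkb}
Let $K$ have the kernel $\tau^{-3/2}e^{i\phi/\tau}c$, where $\phi$ is a phase, and let $f$ be a symbol of order $j\le Q$. Then $U_fK$ has a kernel $\tau^{-3/2}e^{i\phi^1/\tau}c^1$ with $|c^1|_{r-C\sigma}\le C|c|_r$ for $\varrho/2\le r\le\varrho$. The phase $\phi^1$ is the value at $u=1$ of the solution of
\begin{equation}\label{HJ}
\partial_u\phi^u=w^jf(x,\nabla_x\phi^u)\pmod{w^{Q+1}},\qquad\phi^0=\phi .
\end{equation}
The same holds for $KU_f$, with $f(y,-\nabla_y\phi^u)$ in place of $f(x,\nabla_x\phi^u)$.
\end{lemma}
\begin{proof}See Appendix \ref{app}.\end{proof}

\begin{proposition}\label{normal}
There are symbols $f_j,h_j$ of order $j=1,\dots,Q$, with $\sum_a\xi_aX_ah_j=0$, such that $U=U_{f_1}\cdots U_{f_Q}$ and $Y=U_{h_1}\cdots U_{h_Q}$ satisfy
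\[
\sum_{j\le J}\sigma^j\big\|(U^{-1}S^\chi UY^{-1})_j\big\|\le C\tau^{-1/2}.
\]
\end{proposition}
\begin{proof}
The kernel of $S^\chi$ has the form required in Lemma \ref{wkb}, with $|c|_\varrho\le C$. Its phase is $\phi_0-wZ$, with $Z$ cut off near $|v|=\pi$. Hence, for any choice of the symbols, $U^{-1}S^\chi UY^{-1}$ has a kernel $\tau^{-3/2}e^{i\phi/\tau}c$ with $|c|_{\varrho/2}\le C$. By \eqref{HJ}, for $|v|\in\Gamma_{5\delta}$ we have
\[
\phi_j(x,xe^v)=e_j(x,v)-f_j(x,-v)+f_j(xe^v,-v)-h_j(xe^v,-v),
\]
where $e_j(\cdot,v)\in F_{jN}$ is Gevrey in $v$ and depends only on the symbols of lower order.

We choose the symbols inductively. Decompose $e_j=\sum_{|l|\le jN}e_{j,l}$, where $e_{j,l}(\cdot,v)$ belongs to the eigenvalue $il|v|$ of $\sum v_aX_a$. The spectral projectors are polynomials in $v/|v|$. Take a Gevrey function $\tilde\chi$ equal to $1$ on $\Gamma_{5\delta}$ and supported in $\Gamma_{6\delta}$, and set
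\[
h_j(\cdot,-v)=\tilde\chi(|v|)\,e_{j,0}(\cdot,v),\qquad f_j(\cdot,-v)=\tilde\chi(|v|)\sum_{l\neq0}\frac{e_{j,l}(\cdot,v)}{1-e^{il|v|}}.
\]
Then $\phi=\phi_0$ for $|v|\in\Gamma_{5\delta}$.

Each factor $\Op(f)$ carries at least one power of $w$ and moves supports by at most $\tau^{1-\epsilon}$. Since $J\tau^{1-\epsilon}\to0$, the functions $c_0,\dots,c_J$ are supported in $|v|\in\Gamma_{5\delta}$. For $j\le J$ the $j$-th coefficient therefore has the kernel $\tau^{-3/2}e^{i\phi_0/\tau}c_j$. By \eqref{horm}, the sum in the statement is at most $C\varrho^{-M}|c|_{\varrho/2}\le C\tau^{-1/2}$.
\end{proof}

\subsection{Convergence up to the critical time}

Define the weight
\[
W=\sum_k\tau^{-\varphi(k)}\Pi_k,\qquad\varphi(k)=\frac{2-4\epsilon}{N\tau}\,\big|\Gamma\cap[0,\tau k]\big| .
\]

\begin{proposition}\label{weight}
For $0\le l\le n$ we have $\|W\bar S^l\psi_0\|\le C^nn^{n/2}$.
\end{proposition}
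\begin{proof}
Let $A$ be banded. Splitting $A_j$ into its $2jN+1$ diagonals, we obtain for small $\tau$
\begin{equation}\label{band}
|w|^j\|WA_jW^{-1}\|\le(2jN+1)(|\kappa|\tau^{4\epsilon})^j\|A_j\|\le\sigma^j\|A_j\| .
\end{equation}
In particular $\|WU^{\pm1}W^{-1}\|\le C^n$. Now take $A=U^{-1}\bar SUY^{-1}$. Since $\bar S^l=U(AY)^lU^{-1}$ and $W\psi_0=\psi_0$, it suffices to prove
\begin{equation}\label{two}
\|WAW^{-1}\|\le C\tau^{-1/2},\qquad\|WYW^{-1}\|\le C .
\end{equation}

Let $P=\sum_{\tau k\in\Gamma_\delta}\Pi_k$. For $j\le J$ the operator $A_j(1-P)$ commutes with $W$, because $\tau JN\to0$. By \eqref{band},
\[
\|WAW^{-1}\|\le\|A\|_{|w|}+\sum_{j\le J}\sigma^j\|A_jP\|+2^{-J}\|A\|_{2\sigma}.
\]
By \eqref{Sbar}, the first term is at most $C\tau^{-1/2}$ and the last is at most $C2^{-J}\tau^{-3/2}e^{C\sigma/\tau}=o(1)$. In the middle term, $\bar S$ acts only on frequencies with $\tau k\in\Gamma_{2\delta}$. By Lemma \ref{local} we may replace it by $S^\chi$, with an error $C\tau^{-1}e^{C\sigma/\tau-cJ}=o(1)$. Proposition \ref{normal} now gives the first bound in \eqref{two}.

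For the second bound let $h=h_j$. Since $\Delta$ commutes with translations,
\[
[\Delta,\Op(h)]=\Op(\Delta_xh)+2\sum_a\int_{|\eta|\le\tau^{-\epsilon}}(X_a\hat h)\,X_aR(e^{\tau\eta})\,d\eta .
\]
On $F_{4/\tau}$, Duhamel's formula gives $X_aR(e^{\tau\eta})=\tau^{-1}\partial_{\eta_a}R(e^{\tau\eta})+O(|\eta|)$. Integrate by parts and use $\sum_a\partial_{\eta_a}X_a\hat h=0$. The boundary term is $O(\tau^\infty)$, so the commutator is bounded on $F_{4/\tau}$, uniformly in $\tau$.

Distinct eigenvalues of $\Delta$ at frequencies of order $1/\tau$ differ by at least $c/\tau$. Therefore $\|\Pi_{k'}\Op(h)\Pi_k\|\le C\tau$ whenever $\varphi(k')\ne\varphi(k)$. It follows that
\[
\tau^{-1}|w|^j\|W\Op(h_j)W^{-1}\|\le C\tau^{2j-1}+C\sigma^j\le C .
\]
Taking exponentials proves the second bound in \eqref{two}.
\end{proof}

\begin{theorem}\label{sharp}
On $SU(2)=S^3$, $I_n\to\psi(t)$ in $C^\infty(G)$ for all $t<4\pi/N$, locally uniformly in $\kappa\in\C$. For $t>4\pi/N$, equality holds almost everywhere in \eqref{rate}.
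\end{theorem}
\begin{proof}
Let $r=\max\Gamma<\pi$. We have
\[
\bar S^n\psi_0-S^n_{[r]}\psi_0=\sum_{l=0}^{n-1}S_{[r]}^{\,n-1-l}\,\bar S\,(1-P_{r/\tau})\,\bar S^l\psi_0 .
\]
By Propositions \ref{cut} and \ref{weight} and by \eqref{Sbar}, the norm of this sum is at most
\[
C^n\,n^{\left(\frac12-\frac{(2-4\epsilon)|\Gamma|}{Nt}\right)n}.
\]
Choose $\epsilon$ small and then $|\Gamma|$ close to $\pi$. The bracket is then as close as we wish to $\frac12(1-t_*/t)$. Recall that $S_{[r]}^n\psi_0\to\psi(t)$ and $I_n-\bar S^n\psi_0\to0$. This gives convergence for $t<t_*$, and the inequality opposite to \eqref{rate} for $t>t_*$. All estimates are locally uniform in $\kappa$, so they pass from $L^2$ to $C^\infty$ as in Section \ref{secshort}. Theorem \ref{div} completes the proof.
\end{proof}

\section{Conclusions}

For finite energy data, the Elworthy--Truman formula holds non-perturbatively for short times on every compact connected group. It holds for all such data and all times only on tori. On a simple group its range of validity is of order $1/(\hbar N)$, and on $SU(2)$ we have found both the critical time and the rate of divergence. Proposition \ref{cut} shows that a spectral cut-off below the conjugate radius restores convergence for all times.

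We have not determined the exact critical time in higher rank, where Theorems \ref{short} and \ref{div} differ by a factor depending only on $G$. Nor have we settled the endpoint $t=t_*$, or whether the divergence holds for every $t>t_*$ and every $\kappa\ne0$.

\appendix
\section{Proofs of the technical statements}\label{app}

\noindent\textbf{Proof of Lemma \ref{fres}.}
(i) Use polar coordinates and the cut-off $e^{-\epsilon r^2}$, and rotate each ray to $\sqrt{i\tau}\,\R_+$. This gives the Gaussian formula. For $\im\tau\ge0$, deform this ray into $[0,\tau R]\cup(\tau R+\sqrt{i\tau}\,\R_+)$. On the new contour $\im r\ge0$, so
\[
\|e^{ir^2/2\tau}a(r\omega)\|\le|e^{i(r-\tau R)^2/2\tau}|\,e^{R^2\im\tau/2}.
\]
The first factor on the right is at most $1$ on the segment, and equals $e^{-u^2/2}$ at $r=\tau R+\sqrt{i\tau}\,u$. Integration against $|\tau|^{-d/2}|r|^{d-1}|dr|$ gives the bound.

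(ii) Integrate by parts $m$ times along each ray. This replaces $f=r^{d-1}b(r)a(r\omega)$ by $(i\tau\partial_r\circ r^{-1})^mf$. We have
\[
(\partial_r\circ r^{-1})^m=\sum_qc_q\,r^{-m-q}\partial_r^{m-q},\qquad|c_q|\le\binom mq(2m)^q.
\]
Bernstein's inequality gives $\|\partial_r^la\|\le R^l$, so $\|\partial_r^lf\|\le Cr^{d-1}(R+Cm^s)^l$ for $l\le m$. The new integrand is thus at most $Cr^{d-1}((\tau R+C\tau m^s)/r)^m$, and it vanishes for $r\le\tau R+\delta$. Take $m=\lfloor c\tau^{-1/s}\rfloor$ with $c$ small.\hfill$\Box$

\medskip\noindent\textbf{Proof of Proposition \ref{mult}.}
The eigenvalue of $B_0$ is $\E_\tau$ applied to the normalized character of $\pi_\lambda$. By Weyl's character formula, this character at $e^H$ equals
\[
\frac{\varpi(\rho)A(H)}{\varpi(\Lambda)\varpi(iH)}\sum_{w}\det(w)\,e^{i\ip{w\Lambda}H},
\]
where $w$ runs over the Weyl group. For $\tau\in i\R_+$, insert this in Lemma \ref{fres}(i) and apply Weyl's integration formula on $\fg$, whose density is proportional to $\varpi^2$. All $w$ contribute equally, which gives \eqref{gH} up to a constant. Since $\varpi$ is harmonic, its Gaussian mean is its value at the centre. Letting $\tau\to0$ thus shows that the constant is $1$, when the Gaussian is oriented to have total mass $1$. Analytic continuation gives \eqref{gH} for $\im\tau>0$.

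Next insert the identity
\[
\frac{x/2}{\sin(x/2)}=\int e^{xy}p(y)\,dy\qquad(|\re x|<2\pi).
\]
The Gaussian mean of $\varpi(H)e^{\ip HY}$ is $\varpi(\xi+i\tau Y)e^{\ip\xi Y+i\tau|Y|^2/2}$. This proves \eqref{gY}.

The quotient in \eqref{gY} is bounded by a polynomial in $|y|$, uniformly in $\lambda$. For the sector bound, rotate all $y_\alpha$ by the angle $\pi/2-\arg\tau$. The quadratic term of the exponent has non-positive real part during the rotation, and $p$ keeps its exponential decay. At the end the linear term is imaginary, so the integral is bounded.

If $|\tau||\Lambda|\le r<r_G$, then $|\ip\xi Y|\le2\pi(r/r_G)\sum|y_\alpha|$, while $p(y)\le2\pi e^{-2\pi|y|}$. So \eqref{gY} extends to such real $\tau$, where $|g_\lambda'(\tau)|\le C_r(1+|\lambda|)$. Finally $g_\lambda(0)=1$.\hfill$\Box$

\medskip\noindent\textbf{Proof of Proposition \ref{caustic}.}
We use \eqref{gH} with $\xi=z\mu+\tau(\nu+\rho)$. Let $\Phi_*$ be the set of roots $\alpha$ with $\ip\alpha\mu=\ip\theta\mu$. We call the hyperplanes $\ip\alpha H=2\pi$, $\alpha\in\Phi_*$, \emph{walls}, and their intersections \emph{flats}. All flats contain $z_c\mu$. Choose a small ball $\mathcal B\subset\ft$ centred at $z_c\mu$, so that the walls give the only poles of $A$ in $\overline{\mathcal B}+i\ft$. For small $\delta$ and large $m$ we have $\re\xi\in\mathcal B$.

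\emph{The bounded term.} Move the contour to $(z_c-\delta)\mu+i\ft$, which crosses no pole. Then move it to $z_0\mu+i\ft$ along a generic path which crosses each wall once. Let $J_0$ be the integral over the final contour. For $2\pi<\re x<4\pi$, analytic continuation gives
\[
\frac{x/2}{\sin(x/2)}=\int e^{xy}\big(p(y)-2\pi e^{-2\pi y}\big)dy .
\]
Hence $J_0$ is given by \eqref{gY} with this modified density for $\alpha\in\Phi_*$. That integral converges absolutely and uniformly on $\overline D$, so $J_0=O(1)$. We define $b_m=e^{-im\phi}(\sigma_m-J_0)$.

\emph{The residues.} The difference $\sigma_m-J_0$ is a sum of residue integrals, one for each wall. Consider in general a residue integral over $H_1+i\vec F$, where $F$ is a flat with direction space $\vec F$ and $H_1$ is a generic point of $F\cap\mathcal B$. Let $\xi_F$ be the orthogonal projection of $\xi$ onto the complexification of $F$. Move $H_1$, inside $F\cap\mathcal B$, to a point within $1/m$ of $\re\xi_F$ and at distance at least $c/m$ from the walls which do not contain $F$. This creates residue integrals over smaller flats, which we treat in the same way.

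The process ends with a bounded number of integrals. Their amplitudes are polynomially bounded in $m$ and $|H|$, with degrees depending only on $G$. On a final contour we have $(H-\xi)^2=(H-\xi_F)^2+(\xi-\xi_F)^2$. Moreover, for real vectors $a$,
\[
\max_{u\in\vec F}|e^{i(a+iu)^2/2\tau}|=e^{|a|^2/(2\im\tau)}\qquad(a\in\vec F).
\]
If $|a|\le1/m$ and $\im z\ge1/m$, this maximum is $O(1)$, and so are the centre and width of the Gaussian. Hence the final integral over $F$ is at most $m^{C}|e^{i(\xi-\xi_F)^2/2\tau}|$.

Let $\mu_F$ be the component of $\mu$ normal to $F$. Then $(\xi-\xi_F)^2=(z-z_c)^2|\mu_F|^2+O(1/m)$. If $F$ is the wall of a long root, then $|\mu_F|=N_*$. For every other flat $|\mu_F|>N_*$. This is clear for the wall of a short root. If $F$ lies in the walls of $\alpha\ne\beta$, it follows from $\ip{\mu_F}{\alpha+\beta}=2N_*|\theta|$ and $|\alpha+\beta|<2|\theta|$.

Since $\im\phi>0$, we conclude that $|b_m|\le m^{C_1}$. Moreover, on compact subsets of $D$, all contributions to $b_m$ are exponentially small except those of the walls of long roots.

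\emph{The leading terms.} Let $\alpha\in\Phi_*$ be long, and let $H_\alpha$ be the projection of $\xi$ onto its wall. Since $\ip\beta\alpha<|\alpha|^2$ for all roots $\beta\ne\alpha$, the point $\re H_\alpha$ stays away from the other walls. So the contour may pass through $H_\alpha$. Let $A_\alpha$ be $A$ with the factor of $\alpha$ removed, and let $\Delta_\alpha$ be the Laplacian of the wall. Locally uniformly on $D$, Laplace's method gives the asymptotic expansion
\[
J_\alpha\sim c'_\alpha\,\tau^{-1/2}\,\frac{e^{i(\xi-H_\alpha)^2/2\tau}}{\varpi(\xi)}\sum_{q\ge0}\frac{(i\tau/2)^q}{q!}\,\Delta_\alpha^q(\varpi A_\alpha)(H_\alpha),\qquad c'_\alpha\ne0,
\]
for the contribution $J_\alpha$ of this wall. Each $\Delta^q_\alpha(\varpi A_\alpha)$ is odd under the reflections in the positive roots $\beta$ orthogonal to both $\alpha$ and $\mu$. It is therefore divisible by the product of the corresponding $\ip\beta H$. These are the only factors of $\varpi(H_\alpha)$ which tend to zero. So the term $q=0$ dominates.

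Every long root of $\Phi_*$ is conjugate to $\theta$ under the stabilizer of $\mu$ in the Weyl group. Indeed, let $\alpha'$ maximize $\ip\cdot\rho$ on its orbit. Then $\ip{\alpha'}\beta\ge0$ for the simple roots $\beta\perp\mu$. The same holds for the other simple roots, since otherwise $\alpha'+\beta$ would be a root with a larger pairing with $\mu$. So $\alpha'$ is long and dominant, and $\alpha'=\theta$.

In $\varpi(H_\alpha)/\varpi(\xi)$, each positive root orthogonal to $\mu$ but not to $\alpha$ contributes asymptotically a non-zero multiple of $m(z-z_c)/z$. By the conjugacy, neither the number $h$ of these roots nor the limit of the remaining factors, including $A_\alpha(H_\alpha)$, depends on $\alpha$. Therefore
\[
m^{-1/2-h}\,b_m(z)\longrightarrow b(z)\sum_{\alpha\in\Phi_*\text{ long}}c_\alpha\exp\big(iN_*(z-z_c)\ip{\alpha}{\nu+\rho}/|\theta|\big),
\]
where $b$ has no zeros and all $c_\alpha$ are non-zero. The root $\theta$ has strictly the largest pairing with $\nu+\rho$. So the sum is not identically zero.\hfill$\Box$

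\medskip
For the last two proofs we record some properties of the norms $|\cdot|_r$ for $r\le\varrho$. They are submultiplicative and invariant under right translations. If $c$ is a fixed polynomial in $w$ with Gevrey coefficients, then $|c|_\varrho=\|c_0\|_\infty+O(\varrho)$, because $\varrho J^{s-1}\to0$. Left-invariant fields are combinations of right-invariant ones with analytic coefficients. Hence, for translations in either variable,
\begin{equation}\label{diff}
\big|w\,(R(e^{\tau\eta})c-c)\big|_r\le C\tau|\eta|\,\sigma\,\partial_r|c|_r .
\end{equation}

\medskip\noindent\textbf{Proof of Lemma \ref{local}.}
Write $1-\chi=\chi_-+\chi_+$, with supports in $|v|\le\tau k-\delta$ and $|v|\ge\tau k+\delta$ respectively. Let $j\le J$. By Lemma \ref{fres}(ii), the contribution of $\chi_+$ to $B_j\Pi_k$ has norm at most $C^{j+1}e^{-cJ}$.

The contribution of $\chi_-$ to $B_j$ has a kernel $\tau^{-3/2}e^{i\phi_0/\tau}c$ with $|c|_\varrho\le C^{j+1}$. Composition on the right with $-\tau^2\Delta$ replaces $c$ by $|v|^2c+\tau D_1c+\tau^2D_2c$. Here $D_a$ is a differential operator of order $a$ with Gevrey coefficients. Repeat this $J$ times, each time lowering the radius of the norm by $\varrho/2J$ and its truncation order by $2$. By Cauchy's estimate, each derivative together with its factor $\tau$ costs $C\tau J/\varrho=o(1)$. On functions supported in $|v|\le\tau k-\delta$, multiplication by $|v|^2$ costs $(\tau k-\delta)^2+o(1)$.

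The final amplitude is thus at most $C^{j+1}(\tau k-\delta/2)^{2J}$. On $E_k$ the operator $-\tau^2\Delta$ is a scalar not less than $(\tau k)^2$. So the contribution of $\chi_-$ to $B_j\Pi_k$ has norm at most $C^{j+1}\tau^{-3/2}e^{-cJ}$. Multiply by $(\sigma/\tau)^j/j!$, sum over $j$ and use $\sigma/\tau=o(J)$.\hfill$\Box$

\medskip\noindent\textbf{Proof of Lemma \ref{wkb}.}
In \eqref{HJ}, $f$ is expanded in its Taylor series at $\nabla_x\phi_0$. Since $j\ge1$, the equation is solved recursively in the powers of $w$, and the solution is polynomial in $u$. It is a phase, because left-invariant derivatives commute with the diagonal left action and degrees add in products.

Write the kernel of $U_{uf}K$ as $\tau^{-3/2}e^{i\phi^u/\tau}c^u$. Let $R_\eta$ be $R(e^{\tau\eta})$ acting on $x$, and put
\[
\vartheta_\eta=\frac{R_\eta\phi^u-\phi^u}{\tau}=\int_0^1R_{a\eta}\ip\eta{\nabla_x\phi^u}\,da .
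\]
Then
\begin{gather*}
\partial_uc^u=\frac i\tau\int_{|\eta|\le\tau^{-\epsilon}}\hat f\,e^{i\vartheta_\eta}\,w^j(R_\eta c^u-c^u)\,d\eta+\frac i\tau\,\mathcal E\,c^u,\\
\mathcal E=w^j\int_{|\eta|\le\tau^{-\epsilon}}\hat f\,e^{i\vartheta_\eta}\,d\eta-\partial_u\phi^u .
\end{gather*}
The coefficient of $w^0$ in $\vartheta_\eta$ is real, and the terms of $|\vartheta_\eta|_\varrho$ of positive total order sum to at most $C\varrho|\eta|$. Fa\`a di Bruno's formula gives
\[
|e^{i\vartheta_\eta}|_\varrho\le\Theta(\eta):=\sum_{q\le2J}\frac{(C\varrho|\eta|)^q}{q!}.
\]
The same bound holds when $\vartheta_\eta$ is replaced by a convex combination of $\vartheta_\eta$ and $\ip\eta{\nabla_x\phi^u}$. Since $f$ is Gevrey, for each fixed $l$ we have
\begin{equation}\label{mom}
\int|\hat f(\cdot,\eta)|_\varrho\,|\eta|^l\,\Theta(\eta)\,d\eta\le C_l\sum_{q\le2J}(C_l\varrho)^q\,q!^{s-1}\le C'_l .
\end{equation}

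We claim that $|\mathcal E|_\varrho\le C\tau$. First, $|\vartheta_\eta-\ip\eta{\nabla_x\phi^u}|_\varrho\le C\tau|\eta|^2$. So replacing $\vartheta_\eta$ by $\ip\eta{\nabla_x\phi^u}$ costs $C\tau$, by \eqref{mom} with $l=2$. Second, extending the integral to all $\eta$ costs $C\tau$, by \eqref{mom} with $l=Q$. By \eqref{HJ}, what remains is the part of $w^jf(x,\nabla_x\phi^u)$ of degree greater than $Q$ in $w$. The preceding bounds stay valid if $\sigma$ is replaced by $\varrho$ in the definition of the norm. Hence this part has norm at most $C(\sigma/\varrho)^{Q+1}\le C\tau$, and the claim follows.

Together with \eqref{diff} and \eqref{mom}, the claim gives
\[
\partial_u|c^u|_r\le C\sigma\,\partial_r|c^u|_r+C|c^u|_r
\]
for almost every $u\in[0,1]$. Thus $e^{-Cu}|c^u|_{r-C\sigma u}$ is non-increasing in $u$, which proves the lemma for $U_fK$.

The kernel of $K\Op(f)$ is $\int_{|\eta|\le\tau^{-\epsilon}}\hat f(ye^{-\tau\eta},\eta)K(x,ye^{-\tau\eta})\,d\eta$. The same argument applies to it, since the shift in the argument of $\hat f$ adds only $O(\tau)$ to $|\mathcal E|_\varrho$.\hfill$\Box$

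\end{document}
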